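\documentclass{siamart250211}

\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{mathtools}

\newsiamthm{thm}{Theorem}
\newsiamthm{lem}{Lemma}
\newsiamthm{cor}{Corollary}
\newsiamthm{prop}{Proposition}
\newsiamremark{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\bmv}{\mathbf m}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\dvg}{\operatorname{div}}

\title{Vertex Correction and the Optimal Order of Flat-Panel Boundary Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how accurately a mesh of flat panels can represent the Dirichlet problem for the Laplace equation in a smooth three-dimensional domain. For panels of diameter \(h\) with vertices on the boundary, the error in the potential is of order \(h^2\). We show that moving the vertices by \(O(h^2)\), once and independently of the data, reduces the interior error of the standard direct Galerkin method with quadratic fluxes to \(O(h^5)\). The data must be extended so that their Laplacian vanishes on the boundary, which an explicit formula achieves. For an arbitrary smooth extension the error is \(O(h^4)\). The construction also gives polyhedra whose Dirichlet eigenvalues all converge with order five. Both orders for the potential are optimal for the geometric error. For every smooth domain, every polyhedron with \(N\) faces has a worst-case error of at least \(cN^{-2}\) for arbitrary extensions. For extensions with vanishing Laplacian the error is at least \(cN^{-13/5}\), and at least \(ch^5\) if there are \(O(h^{-2})\) faces of diameter at most \(h\). These lower bounds need no assumption on the shape of the faces or the topology of the polyhedron.
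\end{abstract}

\section{Introduction}
\label{sec:introduction}

\paragraph{Flat Panels and the Main Idea}
Boundary element codes often use flat triangles, because singular integrals are simplest there. When the vertices lie on a curved boundary, the geometry limits the computed potential to second order, whatever the polynomial degree. The known remedies change the method: they curve the panels or add correction terms to the boundary condition. We ask how far one can get with the method unchanged, by choosing the polyhedron well.

The model problem is
\begin{alignat}{2}
-\Delta u&=0\quad&&\text{in }\Omega \label{eq:laplace}\\
u&=g\quad&&\text{on }\Gamma:=\partial\Omega \label{eq:bc}
\end{alignat}
where \(\Omega\subset\R^3\) is a bounded domain and \(\Gamma\) is smooth and connected. The function \(g\) is defined near \(\Gamma\), and its values are imposed directly on a polyhedral surface \(\Gamma_h\). We call \(g\) \emph{compatible} if \(\Delta g=0\) on \(\Gamma\). Harmonic incident fields are compatible, and all smooth data on \(\Gamma\) have a compatible extension.

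The error at an interior point is, to high order, a bilinear form in two fluxes on \(\Gamma\), one from the solution and one from the Green's function. Our main observation is that, for compatible data and up to \(O(h^5)\), this form depends only on the \emph{product} of the fluxes. One scalar field on \(\Gamma\), a normal displacement, can therefore cancel it for all data at once. At order five a term appears that has a sign, and no choice of mesh removes it.

\paragraph{Contributions}
Theorem~\ref{thm:upper} starts from any shape-regular, quasiuniform triangulation with vertices on \(\Gamma\). After a local averaging step and five auxiliary solves that determine the vertex positions, the direct Galerkin method with fluxes of degree \(k-1\) has interior error \(O(h^{\min\{k+2,5\}})\) for compatible data and \(O(h^{\min\{k+2,4\}})\) for all smooth data. The surface may cross \(\Gamma\), and no harmonic extension of \(u\) is assumed. Corollary~\ref{cor:eig} gives order five for the Dirichlet eigenvalues.

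Theorem~\ref{thm:lower} bounds the error of the exact solution on an arbitrary polyhedron from below. It shows that \(N^{-2}\) is the best possible rate with \(N\) faces for general data, and that \(h^5\) is the best possible rate on meshes of size \(h\) for compatible data. If long faces are allowed, the best exponent of \(N\) for compatible data lies between \(5/2\) and \(13/5\). We do not determine it exactly.

\paragraph{Related Work}
The effect of polygonal domain approximation was analysed in \cite{StrangBerger,Thomee}, and for boundary elements in \cite{Nedelec,SauterSchwab}. The recent pointwise estimate of Faria, Marchand, and Montanelli \cite{FMM} for the single-layer formulation reads \(O(h^{2k+1}+h^2)\) on flat panels.

Boundary value correction goes back to Bramble, Dupont, and Thom\'ee \cite{BDT}; see \cite{BHL18,CPBG,DGS,MainScovazzi} for later finite element methods. Burman, Hansbo, and Larson \cite{BHL26} brought it to boundary elements. Their Taylor-corrected Calder\'on formulation on an interior surrogate has order \(k+1/2\) in the trace norms for \(k\le3\) when the offset is \(O(h^2)\). That paper prompted the present question. Our estimates concern the potential away from the boundary, and we claim no improvement in the trace norms.

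The closest precedent that we know for the number five is the expansion
\begin{equation}
\frac{\Lambda^{(N)}}{\Lambda}=1+\frac{4\zeta(3)}{N^3}+\frac{(12-2\Lambda)\zeta(5)}{N^5}+O(N^{-6})
\end{equation}
relating a radial eigenvalue \(\Lambda\) of the unit disc to that of the regular \(N\)-gon of equal area; see \cite{BGMR} and the references there. One dilation removes the cubic term for all these modes, while the quintic term depends on the mode. Replacing an oscillating wall by a displaced smooth one is the principle of wall laws \cite{APV,BreschMilisic}, which we use in reverse and without periodicity. The lower bound uses the classical ground-state substitution and a null Lagrangian, in the manner of the translation method for composites \cite{Milton}.

\paragraph{Paper Organisation}
Section~\ref{sec:formulation} recalls the direct method, and Section~\ref{sec:method} defines the corrected mesh. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:conclusion} discusses their scope, and Appendix~\ref{sec:appendix} contains auxiliary estimates.

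\section{Boundary Integral Formulation}
\label{sec:formulation}

\subsection{The Defining Function and the Data}

Fix an open ball \(B\supset\overline\Omega\). Let \(\bn\) be the outward normal on \(\Gamma\), \(p\) the closest-point projection, and \(\varrho\) the signed distance, positive in \(\Omega\). Choose \(\phi\in C^\infty(\R^3)\), positive in \(\Omega\) and negative outside \(\overline\Omega\), with
\begin{equation}
\phi=\varrho-\tfrac12\varrho^2\,(\Delta\varrho)\circ p\qquad\text{near }\Gamma
\end{equation}
Then \(\nabla\phi=-\bn\) and \(\Delta\phi=0\) on \(\Gamma\). Every smooth function that vanishes on \(\Gamma\) has the form \(a\phi\) with \(a\) smooth, and
\begin{equation}
\Delta(a\phi)=-2\partial_{\bn}a\qquad\text{on }\Gamma \label{eq:compatible}
\end{equation}
We take \(g\in C^\infty(\overline B)\) and write \(u[g]\) for the solution of \eqref{eq:laplace}--\eqref{eq:bc}. Data \(g_D\) given only on \(\Gamma\) have the compatible extension
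\begin{equation}
g=g_D\circ p-\tfrac12\varrho^2\,(\Delta_\Gamma g_D)\circ p\qquad\text{near }\Gamma \label{eq:extension}
\end{equation}

\subsection{The Direct Galerkin Method}

Let \(\Gamma_h\) be the triangulated boundary of a Lipschitz polyhedron \(\Omega_h\), with outward normal \(\bn_h\) and duality pairing \(\langle\cdot,\cdot\rangle\). Let \(\Psi_{SL},\Psi_{DL}\) be the layer potentials on \(\Gamma_h\), and \(V,K,K',D\) the usual boundary operators \cite{SauterSchwab}. For \(k\ge1\), let \(X_h\) consist of the discontinuous piecewise polynomials of degree at most \(k-1\), with \(L^2\) projection \(\Pi\). The direct method determines \(\lambda_h\in X_h\) by
\begin{equation}
\langle V\lambda_h,\mu\rangle=\langle(\tfrac12I+K)g,\mu\rangle\qquad\forall\mu\in X_h \label{eq:bem}
\end{equation}
and returns
\begin{equation}
u_h[g]:=\Psi_{SL}\lambda_h-\Psi_{DL}g\qquad\text{in }\R^3\setminus\Gamma_h
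\end{equation}
The system is uniquely solvable because \(V\) is elliptic. All integrals are taken to be exact. We also allow \(k=\infty\), meaning \(X_h=H^{-1/2}(\Gamma_h)\) and \(\Pi=I\). In that case \(u_h[g]\) is the exact solution in \(\Omega_h\) and vanishes outside.

\subsection{An Energy Characterisation}

Unsubscripted \((\cdot,\cdot)\) and \(\|\cdot\|\) refer to \(L^2(\R^3)\). Gradients of functions that jump across \(\Gamma_h\) are taken on each side. Let \(\chi\) be the indicator function of \(\Omega_h\), let \(\dot H^1:=\{v\in L^6(\R^3):\nabla v\in L^2(\R^3)\}\) be the usual space without jumps, and put
\begin{equation}
Y_h:=\{v\in\dot H^1:\Pi(v|_{\Gamma_h})=0\}
\end{equation}
The function \(u_h[g]\) jumps by \(g\), and its normal derivative jumps by \(\lambda_h\). Equation \eqref{eq:bem} says that \(\Pi\) annihilates its exterior trace. Hence
\begin{equation}
u_h[g]-\chi g\in Y_h,\qquad(\nabla u_h[g],\nabla v)=\langle\lambda_h,v\rangle\quad\forall v\in\dot H^1 \label{eq:energy}
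\end{equation}
In particular, \(\nabla u_h[g]\) is orthogonal to \(\nabla Y_h\), so \(u_h[g]\) minimises the energy in \(\chi g+Y_h\).

\section{Vertex Correction}
\label{sec:method}

\subsection{Surrogate Geometry}

Let \(\Gamma_h^0\) be a family of conforming, shape-regular, quasiuniform triangulated surfaces of mesh size \(h\), with vertices \(x_i\in\Gamma\), such that \(p:\Gamma_h^0\to\Gamma\) is bijective. Our surrogates \(\Gamma_h\) have the same connectivity and vertices \(x_i+d_i\bn(x_i)\), where \(|d_i|\lesssim h^2\). For small \(h\) they are uniformly bi-Lipschitz to \(\Gamma\) through \(p\), so trace and extension constants are uniform. Moreover,
\begin{equation}
|\phi|\lesssim h^2,\qquad|\nabla_{\Gamma_h}\phi|+|\bn_h-\bn\circ p|\lesssim h\qquad\text{on }\Gamma_h \label{eq:geometry}
\end{equation}

The exact solution with data \(\phi\) is zero. We use the discrete solution \(w:=u_h[\phi]\), with density \(\lambda\in X_h\), to define the \emph{defect}
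\begin{equation}
F(c):=\langle\partial_{\bn_h}(w-\phi),c\phi\rangle\qquad c\in H^1(\Gamma_h) \label{eq:defect}
\end{equation}
Here \(\partial_{\bn_h}w=(\tfrac12I+K')\lambda+D\phi\) is the interior flux. One solve of \eqref{eq:bem} thus determines \(F\).

\subsection{The Corrected Mesh}

\paragraph{Local Averaging}
Let \(\xi_i\) be the hat functions on \(\Gamma_h^0\), and set
\begin{equation}
d_i^0:=\int_{\Gamma_h^0}\phi\,\xi_i\,dS\Big/\int_{\Gamma_h^0}\xi_i\,dS
\end{equation}
For a function \(s\) on \(\Gamma\), let \(\Gamma_h(s)\) be the surface with \(d_i=d_i^0+s(x_i)\), and let \(F_s\) be its defect.

\paragraph{Removal of the Smooth Defect}
Let \(Z_h\) be the span of the eigenfunctions of \(-\Delta_\Gamma\) with eigenvalues at most \(h^{-1/2}\). Its dimension is \(O(h^{-1/2})\). Define \(R(s)\in Z_h\) by
\begin{equation}
(R(s),c)_\Gamma=F_s(c\circ p)\qquad\forall c\in Z_h
\end{equation}
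and compute
\begin{equation}
s_0=0,\qquad s_{j+1}=s_j+R(s_j),\qquad j=0,\dots,4 \label{eq:iteration}
\end{equation}
The \emph{corrected mesh} is \(\Gamma_h(s_5)\). It depends on \(\Gamma\), \(\Gamma_h^0\), and \(k\), but not on the data or the observation point.

\subsection{Predicted Rates}

Table~\ref{tab:rates} lists the orders proved in Theorem~\ref{thm:upper}. For constant fluxes, the order three equals that of the Galerkin method on the exact boundary.

\begin{table}[htbp]
\centering
\begin{tabular}{lcc}
\toprule
Flux space & Arbitrary extension & Compatible extension\\
\midrule
\(P_0\) & \(h^3\) & \(h^3\)\\
\(P_1\) & \(h^4\) & \(h^4\)\\
\(P_2\) or higher, or exact solution & \(h^4\) & \(h^5\)\\
\bottomrule
\end{tabular}
\caption{Interior error on the corrected mesh. By Theorem~\ref{thm:lower}, the rates for the exact solution cannot be improved on any mesh with \(O(h^{-2})\) panels of diameter at most \(h\).}
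\label{tab:rates}
\end{table}

\section{Error Estimates}
\label{sec:upper}

Throughout this section \(h\) is sufficiently small. Constants may depend on \(\Omega\), \(k\), and the mesh regularity.

\subsection{Basic Bounds}

If \(v\) has finite energy on one side of \(\Gamma_h\) and \(\Pi\) annihilates its trace, then
\begin{equation}
\|v\|_{\Gamma_h}\lesssim h^{1/2}\|\nabla v\| \label{eq:trace}
\end{equation}
For \(k<\infty\) there is a linear lifting \(\cL:X_h\to\dot H^1\) with \(\Pi\cL\mu=\mu\) such that, for each panel \(T\),
\begin{equation}
\|\cL\mu\|_T\lesssim\|\mu\|_T,\qquad\|\cL\mu\|+h\|\nabla\cL\mu\|\lesssim h^{1/2}\|\mu\|_{\Gamma_h} \label{eq:lifting}
\end{equation}
Both facts are proved in Appendix~\ref{app:surface}.

Write \(w_a:=u_h[a\phi]\), and let \(\theta_a\) be its exterior trace. Thus \(\Pi\theta_a=0\), and the interior trace is \(a\phi+\theta_a\). We have \(w=w_1\) and put \(\theta:=\theta_1\). By \eqref{eq:geometry} and interpolation, \(\|a\phi\|_{H^{1/2}(\Gamma_h)}\lesssim h^{3/2}\|a\|_{H^1(\Gamma_h)}\). Energy minimality and \eqref{eq:trace} then give
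\begin{equation}
\|\nabla w_a\|+h^{-1/2}\|\theta_a\|_{\Gamma_h}\lesssim h^{3/2}\|a\|_{H^1(\Gamma_h)} \label{eq:wa}
\end{equation}
For \(k<\infty\), the identity \(\|\lambda\|_{\Gamma_h}^2=(\nabla w,\nabla\cL\lambda)\) also yields
\begin{equation}
\|\lambda\|_{\Gamma_h}\lesssim h \label{eq:lambda}
\end{equation}
Define the symmetric form \(\cB(a,b):=(\nabla w_a,\nabla w_b)\). By \eqref{eq:energy}, it equals \((\nabla w_a,\nabla(b\phi))_{\Omega_h}\). Green's formula, \eqref{eq:wa}, and \(\partial_{\bn_h}\phi=-1+O(h)\) therefore show that
\begin{equation}
F(c)=\cB(c,1)-\langle\partial_{\bn_h}\phi,c\phi\rangle=\langle\phi,c\rangle+O\big(h^3\|c\|_{H^1(\Gamma_h)}\big) \label{eq:F}
\end{equation}

\subsection{Convergence of the Correction}

\begin{prop}\label{prop:correction}
The corrected mesh is well defined, has \(|d_i|\lesssim h^2\), and satisfies
\begin{align}
|\langle\phi,c\rangle|&\lesssim h^{5/2}\|c\|_{H^{1/2}(\Gamma_h)} \label{eq:balance}\\
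|F(c)|&\lesssim h^4\|c\|_{C^{11}(\overline B)} \label{eq:F4}\\
|F(c)|&\lesssim h^5\|c\|_{C^{11}(\overline B)}\qquad\text{if }\partial_{\bn}c=0\text{ on }\Gamma \label{eq:F5}
\end{align}
\end{prop}

\begin{proof}
Elliptic regularity and Agmon's inequality give, for \(c\in Z_h\),
\begin{equation}
\|c\|_{H^j(\Gamma)}\lesssim h^{-j/4}\|c\|_\Gamma,\qquad\|c\|_{C^j(\Gamma)}\lesssim h^{-(j+1)/4}\|c\|_\Gamma \label{eq:bernstein}
\end{equation}
We work in the ball \(\{s\in Z_h:\|s\|_\Gamma\le h^{5/2}\}\), where \(\|s\|_{C^1}\lesssim h^2\).

\emph{The mean offset.} Let \(\Phi_s:\Gamma_h^0\to\Gamma_h(s)\) be the piecewise affine map that moves the vertices. Its area Jacobian is \(1+O(h)\). The averaging operator \(Jc:=\sum_i\xi_i\int c\xi_i/\int\xi_i\) is symmetric in \(L^2(\Gamma_h^0)\) and satisfies \(\|c-Jc\|_{\Gamma_h^0}\lesssim h^t\|c\|_{H^t}\) for \(0\le t\le1\). Taylor's formula gives
\begin{equation}
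\phi\circ\Phi_s=\phi-J\phi-s\circ p+O(h^3)
\end{equation}
Moving \(J\) onto the test function, we obtain on \(\Gamma_h(s)\)
\begin{equation}
|\langle\phi,c\rangle|\lesssim\big(h^{2+t}+\|s\|_\Gamma\big)\|c\|_{H^t}\qquad0\le t\le1
\end{equation}
This proves \eqref{eq:balance} throughout the ball. Together with \eqref{eq:F} and \eqref{eq:bernstein}, it also gives \(\|R(0)\|_\Gamma\lesssim h^{11/4}\).

\emph{Contraction.} Let \(s,s'\) lie in the ball, and put \(\delta:=\|s-s'\|_{C^1}\). Take \(c\in Z_h\) with \(\|c\|_\Gamma=1\), and write \(\hat c=c\circ p\). We compare the two terms of \(F(\hat c)\) on the two surfaces.

Extend the displacement \(\Phi_{s'}\circ\Phi_s^{-1}-\mathrm{id}\) constantly along the normals of \(\Gamma\), with a fixed cut-off. This gives a homeomorphism \(\Theta\) of \(\R^3\) with \(\|\Theta-\mathrm{id}\|_{W^{1,\infty}}\lesssim\delta\). Since \(\Theta\) is affine on each panel, composition with \(\Theta\) identifies the two spaces \(Y_h\). It changes the coefficients of the energy by \(O(\delta)\). If a prime marks the solution on \(\Gamma_h(s')\), energy minimality gives
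\begin{equation}
\|\nabla(u_h'[g]\circ\Theta-u_h[g])\|\lesssim\delta\|\nabla u_h[g]\|+\|g\circ\Theta-g\|_{W^{1,\infty}(\Gamma_h(s))}
\end{equation}
The right-hand side is \(O(\delta)\) for \(g=\phi\). It is \(O(h^{-1/2}\delta)\) for \(g=\hat c\phi\), whose first two derivatives are \(O(h^{-1/2})\) within distance \(O(h^2)\) of \(\Gamma\). By \eqref{eq:wa}, \(\cB(\hat c,1)\) therefore changes by \(O(h\delta)\).

The other term of \(F_s(\hat c)\) has the form
\begin{equation}
\int_{\Gamma_h^0}(\hat c\circ\Phi_s)(\phi\circ\Phi_s)\,j_s\,dS,\qquad j_s=1+O(h),\quad j_s-j_{s'}=O(\delta)
\end{equation}
Here \(\hat c\circ\Phi_s=\hat c+O(h^{3/2})\), and
\begin{equation}
\hat c\circ\Phi_s-\hat c\circ\Phi_{s'}=O(h^{-1/2}\delta),\qquad\phi\circ\Phi_s-\phi\circ\Phi_{s'}=-(s-s')\circ p+O(h\delta)
\end{equation}
This term thus changes by \(-(s-s',c)_\Gamma+O(h\delta)\). Altogether,
\begin{equation}
\|R(s)-R(s')+s-s'\|_\Gamma\lesssim h\delta\lesssim h^{1/2}\|s-s'\|_\Gamma
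\end{equation}
By induction, the iterates \eqref{eq:iteration} stay in the ball and \(\|R(s_j)\|_\Gamma\lesssim h^{11/4+j/2}\). In particular, \(\|R(s_5)\|_\Gamma\lesssim h^5\).

\emph{Smooth test functions.} Let \(S\) be the \(L^2(\Gamma)\) projection onto \(Z_h\), and split
\begin{equation}
c=(Sc)\circ p+(c-Sc)\circ p+(c-c\circ p)
\end{equation}
The first term contributes \(O(h^5)\) to \(F(c)\). So does the second, by \eqref{eq:F}, \eqref{eq:balance}, and \(\|c-Sc\|_{H^1(\Gamma)}\lesssim h^{5/2}\|c\|_{H^{11}(\Gamma)}\). The third is a smooth multiple of \(\phi^l\), where \(l=1\) in general and \(l=2\) if \(\partial_{\bn}c=0\). By \eqref{eq:geometry} and \eqref{eq:F}, it contributes \(O(h^{2+2l})\).
\end{proof}

From now on \(\Gamma_h\) is the corrected mesh.

\subsection{The Product Structure of the Error}

The first lemma shows that \(w\) gains a full power of \(h\) in \(L^2\).

\begin{lem}\label{lem:L2}
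We have \(\|w\|_B\lesssim h^{5/2}\).
\end{lem}

\begin{proof}
Let \(G\) be one side of \(\Gamma_h\), and let \(f\in L^2(G\cap B)\) have norm one. Choose a surface parallel to \(\Gamma\) at distance \(O(h^2)\) whose corresponding side \(G^+\) contains \(G\). Let \(\zeta\) be the finite-energy solution of \(-\Delta\zeta=f\) in \(G^+\) with zero boundary values. The domains \(G^+\) are uniformly smooth, so \(\|\zeta\|_{H^2(G^+\cap B)}\lesssim1\). Green's formula gives
\begin{equation}
(f,w)_G=(\nabla\zeta,\nabla w)_G\mp\langle\partial_{\bn_h}\zeta,w|_G\rangle
\end{equation}
The trace theorem and integration along normals give \(\|\zeta\|_{H^1(\Gamma_h)}\lesssim1\) and \(\|\zeta\|_{\Gamma_h}\lesssim h^2\), whence \(\|\zeta\|_{H^{1/2}(\Gamma_h)}\lesssim h\). Since \(w\) is harmonic in \(G\), the volume term depends only on this trace, and it is \(O(h\cdot h^{3/2})\).

The trace of \(w\) is \(\theta\) or \(\phi+\theta\), with \(L^2\) norm \(O(h^2)\). Replacing \(\partial_{\bn_h}\zeta\) by \(c:=\nabla\zeta\cdot(\bn\circ p)\) therefore costs \(O(h^3)\), and \(\|c\|_{H^{1/2}(\Gamma_h)}\lesssim1\). Finally, \(\langle c,\phi\rangle=O(h^{5/2})\) by \eqref{eq:balance}, and \(\langle c,\theta\rangle=\langle c-\Pi c,\theta\rangle=O(h^{1/2}h^2)\).
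\end{proof}

\begin{lem}[Product rule]\label{lem:product}
For smooth \(a,b\) with bounded \(C^2\) norms,
\begin{equation}
\|w_a\|_B\lesssim h^{5/2},\qquad\cB(a,b)=\cB(ab,1)+O(h^5) \label{eq:product}
\end{equation}
\end{lem}

\begin{proof}
Only the values on \(\Gamma_h\) matter, so we may assume that \(a,b\) have compact support in \(B\). Put
\begin{equation}
c_a:=\cL\Pi(a\theta),\qquad w_a^*:=aw-c_a
\end{equation}
Then \(w_a^*-w_a\in Y_h\). For \(k=\infty\) we have \(\theta=0\) and set \(c_a=0\); all pairings with \(\lambda\) below then vanish. Let \(\bar a\) be a panelwise constant function with \(|a-\bar a|\lesssim h\). Since \(\Pi(a\theta)=\Pi((a-\bar a)\theta)\), estimates \eqref{eq:lifting} and \eqref{eq:wa} give
\begin{equation}
\|c_a\|+h\|\nabla c_a\|\lesssim h^{7/2} \label{eq:ca}
\end{equation}
For \(v\in\dot H^1\),
\begin{equation}
(\nabla(aw),\nabla v)=(\nabla w,\nabla(av))+(w\nabla a,\nabla v)-(v\nabla a,\nabla w) \label{eq:commute}
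\end{equation}
If \(v\in Y_h\), then \eqref{eq:energy} and integration by parts on both sides of \(\Gamma_h\) turn the right-hand side into
\begin{equation}
\langle\lambda,(a-\bar a)v\rangle+(w,2\nabla a\cdot\nabla v+v\Delta a)-\langle\phi,v\,\partial_{\bn_h}a\rangle
\end{equation}
Each term is \(O(h^{5/2}\|\nabla v\|)\), by \eqref{eq:trace}, \eqref{eq:lambda}, Lemma~\ref{lem:L2}, and \(\|v\|_B\lesssim\|\nabla v\|\). Taking \(v=w_a^*-w_a\) and using \eqref{eq:ca}, we find
\begin{equation}
\|\nabla(w_a^*-w_a)\|\lesssim h^{5/2}
\end{equation}
The first assertion follows. By orthogonality we also have
\begin{equation}
\cB(a,b)=(\nabla w_a^*,\nabla w_b^*)+O(h^5),\qquad\cB(ab,1)=(\nabla w,\nabla w_{ab}^*)
\end{equation}
Expand the first inner product, using
\begin{equation}
\nabla(aw)\cdot\nabla(bw)=\nabla w\cdot\nabla(abw)+w^2\nabla a\cdot\nabla b
\end{equation}
and treat the cross terms by \eqref{eq:commute}. Lemma~\ref{lem:L2} and \eqref{eq:ca} bound all terms with \(\nabla a\) or \(\nabla b\) as an explicit factor by \(O(h^5)\), and also \((\nabla c_a,\nabla c_b)\). Hence
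\begin{align}
\cB(a,b)&=(\nabla w,\nabla(abw-ac_b-bc_a))+O(h^5)\\
&=\cB(ab,1)+\langle\lambda,c_{ab}-ac_b-bc_a\rangle+O(h^5) \notag
\end{align}
On a panel \(T\), the trace of \(c_a\) is linear in \(a|_T\) and vanishes if \(a|_T\) is constant. The expression \(c_{ab}-ac_b-bc_a\) on \(T\) is therefore unchanged when constants are subtracted from \(a\) and \(b\). Its \(L^2(T)\) norm is thus \(O(h^2\|\theta\|_T)\), and the last pairing is \(O(h\cdot h^2\cdot h^2)\).
\end{proof}

Put \(\kappa:=\min\{k,3\}\). For smooth \(z\), the flux \(\partial_{\bn_h}z\) is smooth on each panel, so
\begin{equation}
|\langle\partial_{\bn_h}z,v\rangle|\lesssim h^\kappa\|z\|_{C^4}\|v\|_{\Gamma_h}\qquad\text{if }\Pi v=0 \label{eq:fluxapprox}
\end{equation}

\begin{lem}\label{lem:representation}
Let \(a,b\) be smooth with bounded \(C^4\) norms, and let \(z=b\phi\) be compatible. Then
\begin{equation}
(-\Delta z,w_a)_{\Omega_h}=F(ab)+O(h^{\kappa+2})
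\end{equation}
\end{lem}

\begin{proof}
By Green's formula, the left-hand side is
\begin{equation}
\cB(a,b)-\langle\partial_{\bn_h}\phi,ab\phi\rangle-\langle\partial_{\bn_h}b,a\phi^2\rangle-\langle\partial_{\bn_h}z,\theta_a\rangle
\end{equation}
The first two terms equal \(F(ab)+O(h^5)\), by \eqref{eq:product} and \eqref{eq:F}. The third is \(O(h^5)\), since \eqref{eq:compatible} and \eqref{eq:geometry} give \(\partial_{\bn_h}b=O(h)\). The fourth is \(O(h^{\kappa+2})\), by \eqref{eq:fluxapprox} and \eqref{eq:wa}.
\end{proof}

\subsection{Convergence Rates}

\begin{thm}[Interior error on the corrected mesh]\label{thm:upper}
Let \(\omega\Subset\Omega\) and \(1\le k\le\infty\). There are \(C,h_0>0\) such that, for \(h\le h_0\) and all \(g\in C^\infty(\overline B)\), the method \eqref{eq:bem} on the corrected mesh satisfies
\begin{equation}
\|u_h[g]-u[g]\|_{L^\infty(\omega)}\le Ch^{\min\{k+2,4\}}\|g\|_{C^{13}(\overline B)}
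\end{equation}
If \(g\) is compatible, then
\begin{equation}
\|u_h[g]-u[g]\|_{L^\infty(\omega)}\le Ch^{\min\{k+2,5\}}\|g\|_{C^{13}(\overline B)}
\end{equation}
\end{thm}

\begin{proof}
Normalise \(\|g\|_{C^{13}}=1\). By Schauder estimates, \(u[g]\) has a smooth extension \(\tilde u\) with bounded \(C^{12}\) norm. Write \(g-\tilde u=a\phi\), so that \(\|a\|_{C^{11}}\lesssim1\). For \(y\in\omega\), let \(\psi\) be a radial mollifier of fixed small radius centred at \(y\). Let \(z=b\phi\) be a smooth extension of the solution of \(-\Delta z=\psi\) in \(\Omega\) with \(z=0\) on \(\Gamma\). It is compatible, with bounds uniform in \(y\).

The functions \(\Delta\tilde u\) and \(\Delta z+\psi\) vanish in \(\Omega\), so they are \(O(h^6)\) in \(\Omega_h\). Put \(v_0:=u_h[\tilde u]-\chi\tilde u\in Y_h\). The mean value property gives
\begin{equation}
u_h[g](y)-u[g](y)=(-\Delta z,w_a+v_0)_{\Omega_h}+O(h^6)
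\end{equation}
For \(v\in Y_h\), Green's formula and \eqref{eq:fluxapprox} yield
\begin{equation}
|(\nabla v_0,\nabla v)|=|(\nabla\tilde u,\nabla v)_{\Omega_h}|\lesssim h^\kappa\|v\|_{\Gamma_h}+h^6\|\nabla v\|
\end{equation}
The choice \(v=v_0\) and \eqref{eq:trace} give \(\|v_0\|_{\Gamma_h}\lesssim h^{\kappa+1}\). The choice \(v=\chi z-w_b\), whose trace is \(-\theta_b\), gives \((\nabla v_0,\nabla z)_{\Omega_h}=O(h^{\kappa+2})\). Hence
\begin{equation}
(-\Delta z,v_0)_{\Omega_h}=(\nabla z,\nabla v_0)_{\Omega_h}-\langle\partial_{\bn_h}z,v_0\rangle=O(h^{\kappa+2})
\end{equation}
By Lemma~\ref{lem:representation}, the error at \(y\) is \(F(ab)+O(h^{\kappa+2})\), and \eqref{eq:F4} proves the first estimate. If \(g\) is compatible, so is \(a\phi\). Then \(\partial_{\bn}(ab)=0\) on \(\Gamma\), and \eqref{eq:F5} applies.
\end{proof}

\begin{cor}[Dirichlet eigenvalues]\label{cor:eig}
Let \(\Omega_h\) be the corrected polyhedron for \(k=\infty\). For every \(j\), the Dirichlet eigenvalues satisfy
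\begin{equation}
|\Lambda_j(\Omega_h)-\Lambda_j(\Omega)|\le C_jh^5
\end{equation}
\end{cor}

\begin{proof}
Let \(\Lambda\) be an eigenvalue of \(\Omega\) with multiplicity \(l\). By domain monotonicity and \eqref{eq:geometry}, exactly \(l\) eigenvalues of \(\Omega_h\) converge to \(\Lambda\), and the others stay away from it. Let \(\pi_h\) be the spectral projection for this cluster. Put \(M_h:=I-\Lambda(-\Delta_{\Omega_h})^{-1}\), with Dirichlet conditions.

Extend the eigenfunctions for \(\Lambda\) smoothly by a linear operator. A normalised one has the form \(z=a\phi\), is compatible, and satisfies \(-\Delta z=\Lambda z+O(h^6)\) in \(\Omega_h\). Thus \(M_hz=w_a+O(h^6)\). Lemmas~\ref{lem:product} and~\ref{lem:representation} and \eqref{eq:F5} give
\begin{equation}
\|M_hz\|_{\Omega_h}\lesssim h^{5/2},\qquad|(M_hz,z)_{\Omega_h}|\lesssim h^5
\end{equation}
The first bound implies \(\|z-\pi_hz\|_{\Omega_h}\lesssim h^{5/2}\). Hence \(\pi_h\) maps the extended eigenspace onto its range, and \((M_h\pi_hz,\pi_hz)_{\Omega_h}=O(h^5)\). The eigenvalues \(1-\Lambda/\Lambda_j(\Omega_h)\) of \(M_h\) in the cluster are therefore \(O(h^5)\).
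\end{proof}

\section{Lower Bounds for Arbitrary Polyhedra}
\label{sec:lower}

The argument has two parts. Accuracy for compatible data forces a Green potential of the polyhedron to be accurate in \(L^2\), up to the boundary. A covering argument then shows that flat faces cannot provide this accuracy.

\subsection{Standing Assumptions and Error Measures}

Fix an open ball \(\omega\Subset\Omega\) and an integer \(m\ge0\). A \emph{polyhedron with \(N\) faces} is a connected open set \(P\) with \(\overline\omega\subset P\subset B\), whose boundary is covered by \(N\) closed, nondegenerate triangles that do not meet \(P\). The triangles may have any shape and may cross. Let \(L\) be the sum of their diameters. By Wiener's criterion, the Dirichlet problem in \(P\) has a classical solution \(u_P[g]\). Define
\begin{equation}
\cE(P):=\sup\big\{\|u_P[g]-u[g]\|_{L^\infty(\omega)}:g\in C^\infty(\overline B),\ \|g\|_{C^m(\overline B)}\le1\big\}
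\end{equation}
and let \(\cE_0(P)\) be the same supremum over compatible \(g\). We write \(\varepsilon:=\cE_0(P)\le2\). In this section, constants are independent of \(P\).

\paragraph{Green Potentials}
Fix a nonzero \(\psi_0\in C_c^\infty(\omega)\) with \(\psi_0\ge0\), and let \(U\) solve \(-\Delta U=\psi_0\) in \(\Omega\) with \(U=0\) on \(\Gamma\). By Hopf's lemma we may extend \(U\) smoothly to \(\overline B\), negative outside \(\overline\Omega\), with \(|U|\simeq\operatorname{dist}(\cdot,\Gamma)\). Write \(U=U_+-U_-\).

The fluxes of the Green potentials of sources in \(C_c^\infty(\{\psi_0>0\})\) are dense in \(C^1(\Gamma)\). Indeed, a distribution that annihilates them has a harmonic extension that vanishes on an open set. We can therefore choose such sources \(\psi_1,\psi_2,\psi_3\), with potentials \(W_jU\), so that the \(W_j\) are close to the coordinate functions in \(C^1(\Gamma)\). Their tangential gradients then span every tangent plane. Adding multiples of \(\psi_0\), we make \(\psi_j\ge0\). Extend \(W_j\) smoothly to \(\overline B\), and put \(W_0=1\). In \(\Omega\),
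\begin{equation}
\psi_j-W_j\psi_0+2\nabla W_j\cdot\nabla U+U\Delta W_j=0 \label{eq:W}
\end{equation}
In particular, \(\nabla W_j\cdot\nabla U=0\) on \(\Gamma\).

Let \(q_j\in H_0^1(P)\) solve \(-\Delta q_j=\psi_j\), extended by zero. These functions are continuous, nonnegative, uniformly bounded, and subharmonic outside the supports of the sources. Put
\begin{equation}
E_j:=q_j-W_jU_+,\qquad q:=q_0,\qquad E:=E_0
\end{equation}
Then \(\Delta q=\nu-\psi_0\), where \(\nu\ge0\) is a measure on \(\partial P\) of mass \(\int\psi_0\). Green's formula gives \((E_j,\Delta g)=(\psi_j,u_P[g]-u[g])\). Solving \(\Delta g=f\) in \(B\), we obtain
\begin{equation}
|(E_j,f)|\lesssim\varepsilon\|f\|_{C^m(\overline B)}\qquad\text{for smooth }f\text{ with }f|_\Gamma=0 \label{eq:moments}
\end{equation}

\paragraph{The Quadratic Deviation}
Set
\begin{equation}
\alpha:=q^2-U_+^2-2UE=E^2+2U_-q\ge0,\qquad A:=\int_B\alpha \label{eq:alpha}
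\end{equation}
Our first aim is \(A\lesssim\varepsilon\). We call a quantity \(X\) \emph{negligible}, and write \(X=o_*\), if for every \(\eta>0\) there is \(C_\eta\) with \(|X|\le\eta A+C_\eta\varepsilon\) for all \(P\). If \(X=o_*\) and \(|Y|\lesssim A+\varepsilon\), then \(|XY|^{1/2}=o_*\).

\subsection{Control of the Green Potential}

For \(j=1,2,3\), let \(r_j:=q_j-W_jq=E_j-W_jE\in H_0^1(P)\).

\begin{lem}\label{lem:local}
We have \(\|\nabla r_j\|^2\lesssim A\), and
\begin{gather}
\int_B(q+|U|)\alpha=o_*,\qquad\|r_j\|^2=o_* \label{eq:local}\\
\|\nabla r_j\|^2=\int_B|\nabla W_j|^2\alpha+O(\varepsilon) \label{eq:identity}
\end{gather}
\end{lem}

\begin{proof}
Drop the index on \(r\) and \(W\). By \eqref{eq:W}, we have in \(P\)
\begin{equation}
-\Delta r=\psi_j-W\psi_0+2\nabla W\cdot\nabla q+q\Delta W=2\nabla W\cdot\nabla E+E\Delta W \label{eq:r}
\end{equation}
Testing with \(r\) gives
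\begin{equation}
\|\nabla r\|^2=-(E,2\nabla W\cdot\nabla r+r\Delta W) \label{eq:r-energy}
\end{equation}
and hence \(\|\nabla r\|\lesssim\|E\|\).

We claim that the \(L^1\) norm of each \(E_j\) on \(\{|U|\ge\eta\}\) is at most \(C_\eta\varepsilon\). Outside \(\Omega\) we have \(E_j\ge0\), and \eqref{eq:moments} applies directly. Inside, let \(\zeta\in C_c^\infty(\Omega)\) be nonnegative and equal to one on \(\{U\ge\eta\}\). Let \(\vartheta\) be a radial mollifier with sufficiently small support. Subharmonicity gives \(E_j\le E_j*\vartheta\) on the support of \(\zeta\), so
\begin{equation}
\int\zeta|E_j|\le(E_j,\zeta*\vartheta-\zeta)+\int\zeta|E_j*\vartheta|\le C_\eta\varepsilon
\end{equation}
by \eqref{eq:moments}. This proves the claim.

With \(\eta^4\) in place of \(\eta\), the claim gives \(\|E\|_{L^1}\le C\eta^4+C_\eta\varepsilon\). The mean value inequality on balls of radius \(\eta\) then gives \(q\le C\eta+C_\eta\varepsilon\) on \(\{|U|<\eta\}\), for small \(\eta\). Since \(\alpha\lesssim|E|\), the first part of \eqref{eq:local} follows. H\"older's and Sobolev's inequalities on \(\{|U|<\eta\}\), and the claim elsewhere, give \(\|r\|^2\le C\eta^{2/3}\|\nabla r\|^2+C_\eta\varepsilon\). This is the second part.

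Finally, write \(\|\nabla r\|^2=(r,\psi_j)-(\nabla r,\nabla(Wq))\), and test the first form of \eqref{eq:r} with \(Wq\). Since \(q(2\nabla W\cdot\nabla q+q\Delta W)=\dvg(q^2\nabla W)\),
\begin{equation}
\|\nabla r\|^2=(r,\psi_j)-(Wq,\psi_j-W\psi_0)+\int q^2|\nabla W|^2
\end{equation}
The same identity holds with \(\Omega\) in place of \(P\), where \(r=0\) and \(q=U_+\). Subtracting it and using \eqref{eq:moments} and \eqref{eq:alpha} proves \eqref{eq:identity}.
\end{proof}

Let \(\zeta_0\) be a smooth cut-off equal to one near \(\Gamma\), and define
\begin{equation}
\bmv_j:=\zeta_0\,\frac{\nabla W_j\times\nabla U}{|\nabla U|^2},\qquad\bt_j:=\nabla U\times\bmv_j
\end{equation}
Both fields are orthogonal to \(\nabla U\). We take the support of \(\zeta_0\) so thin that the vectors \(\nabla W_j\times\nabla U\) span \((\nabla U)^\perp\) there. Each \(\bt_j\) is then a combination of \(\bmv_1,\bmv_2,\bmv_3\) with bounded coefficients. Since \(\nabla W_j\) is tangential on \(\Gamma\),
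\begin{equation}
\bt_j=\nabla W_j+O(|U|),\qquad|\bmv_j|^2|\nabla U|^2=|\nabla W_j|^2+O(|U|) \label{eq:fields}
\end{equation}
The next lemma contains the term with a sign. It uses a second tangential direction, and it has no counterpart in the plane.

\begin{lem}[Tangential energy]\label{lem:tangential}
We have \(\|q\,\bt_j\cdot\nabla q\|^2=o_*\).
\end{lem}

\begin{proof}
Put \(e:=q-U\). For a fixed smooth weight \(\beta\), integration by parts gives
\begin{equation}
\int\beta q^2|\nabla e|^2=\int\Big(\beta|\nabla U|^2q^2+\tfrac13\big(\beta\psi_0+2\dvg(\beta\nabla U)\big)q^3+\tfrac1{12}q^4\Delta\beta\Big)
\end{equation}
The same computation in \(\Omega\) shows that the right-hand side vanishes when \(q\) is replaced by \(U_+\). For \(l=3,4\),
\begin{equation}
q^l-U_+^l=lU^{l-1}E+O\big((q+|U|)\alpha\big)
\end{equation}
as one checks separately for \(U\ge0\) and \(U<0\). Subtracting, and using \eqref{eq:moments}, \eqref{eq:alpha}, and \eqref{eq:local}, we obtain
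\begin{equation}
\int\beta q^2|\nabla e|^2=\int_B\beta|\nabla U|^2\alpha+o_* \label{eq:weighted}
\end{equation}

Drop the index \(j\). In \(P\), where \(q\) is smooth and positive,
\begin{equation}
\dvg(q^2\nabla e\times\bmv)=-2q\,\bt\cdot\nabla q-q^2\nabla e\cdot\operatorname{curl}\bmv
\end{equation}
Test this with \(v/q\), where \(v\in C_c^\infty(P)\). The ground-state identity
\begin{equation}
\|q\nabla(v/q)\|^2=\|\nabla v\|^2-\int\psi_0v^2/q\le\|\nabla v\|^2
\end{equation}
then gives
\begin{equation}
2(v,\bt\cdot\nabla q)\le\|q\nabla e\times\bmv\|\,\|\nabla v\|+C\|v\|\,\|q\nabla e\| \label{eq:null}
\end{equation}
By density this holds for \(v=r\), and the last term is then negligible by \eqref{eq:local} and \eqref{eq:weighted}. On the other hand, \eqref{eq:r-energy}, \eqref{eq:fields}, and \eqref{eq:local} imply
\begin{equation}
\|\nabla r\|^2=-2(E,\dvg(r\bt))+o_*=2(r,\bt\cdot\nabla q)+o_* \label{eq:r-tau}
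\end{equation}
Combining this with \eqref{eq:null} and Young's inequality, and using \(\bmv\cdot\nabla e=\bmv\cdot\nabla q\), we find
\begin{align}
\|\nabla r\|^2&\le\int|\bmv|^2q^2|\nabla e|^2-\|q\,\bmv\cdot\nabla q\|^2+o_*\\
&=\int_B|\nabla W|^2\alpha-\|q\,\bmv\cdot\nabla q\|^2+o_* \notag
\end{align}
The second line follows from \eqref{eq:weighted}, \eqref{eq:fields}, and \eqref{eq:local}. Comparison with \eqref{eq:identity} gives \(\|q\,\bmv_j\cdot\nabla q\|^2=o_*\) for each \(j\), which proves the lemma.
\end{proof}

\begin{prop}\label{prop:L2}
Every polyhedron satisfies
\begin{equation}
\|E\|^2+\int U_+^3\,d\nu\lesssim\varepsilon
\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{lem:negative} states that, for small \(\eta\),
\begin{equation}
\|\bt_j\cdot\nabla q\|_{H^{-1}(\R^3)}^2\lesssim\eta^{-4}\|q\,\bt_j\cdot\nabla q\|^2+\eta A
\end{equation}
By Lemma~\ref{lem:tangential}, the left-hand side is negligible. Hence so is \(\|\nabla r_j\|^2\), by \eqref{eq:r-tau}, and so is \(\int|\nabla W_j|^2\alpha\), by \eqref{eq:identity}. Since \(|U|+\sum_j|\nabla W_j|^2\gtrsim1\) on \(\overline B\), estimate \eqref{eq:local} gives \(A=o_*\). This means \(A\lesssim\varepsilon\). Finally,
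\begin{equation}
\int U_+^3\,d\nu=(E,\Delta(U_+^3))=\big(E,(U+U_-)(6|\nabla U|^2+3U\Delta U)\big)\lesssim\varepsilon+A
\end{equation}
by \eqref{eq:moments} and \eqref{eq:alpha}.
\end{proof}

\subsection{The Effect of Flat Faces}

Let \(x_0\in\Gamma\) have maximal distance from the origin. The principal curvatures are positive there. On a fixed ball centred at \(x_0\) and disjoint from \(\omega\), the function \(z:=\varrho-\varrho^2\) therefore satisfies \(D^2z\le-cI\) and \(z/U\simeq1\). Let \(O\) be a concentric ball, small enough that all sets constructed below stay in the first ball. We bound
\begin{equation}
M:=\int_OU_+\,d\nu
\end{equation}
from both sides. It measures how far the faces reach into \(\Omega\).

\begin{lem}\label{lem:moment-lower}
We have \(M+\varepsilon^{1/2}\gtrsim N^{-1}\).
\end{lem}

\begin{proof}
Choose \(\zeta\in C_c^\infty(O)\) with \(0\le\zeta\le1\), \(\zeta=1\) near \(x_0\), and \(\partial_{\bn}\zeta=0\) on \(\Gamma\). Then \(\zeta U\) is compatible, so \(\int\zeta U\,d\nu=O(\varepsilon)\). Consequently \(\int\zeta|U|\,d\nu\lesssim M+\varepsilon\).

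Let \(t\ge0\) be small. Testing \(\Delta q=\nu\) with \(\zeta(U+t)_-\) gives
\begin{equation}
\int_{\{U=-t\}}\zeta|E|\,dS\lesssim\int\zeta|U|\,d\nu+\|E\|_{L^1}
\end{equation}
In \(\Omega\), the function \(|E|=2E_+-E\) satisfies \(\Delta|E|\ge-\nu\). Testing with \(\zeta\min\{U_+,t\}\) gives
\begin{equation}
\int_{\{U=t\}}\zeta|E|\,dS\lesssim\int_\Gamma\zeta|E|\,dS+\int\zeta|U|\,d\nu+\|E\|_{L^1}
\end{equation}
By Proposition~\ref{prop:L2} and the coarea formula,
\begin{equation}
\int_{\{|U|\le t\}}\zeta|E|\lesssim t(M+\varepsilon^{1/2}) \label{eq:layer}
\end{equation}

Now take \(t=c_0/N\) with \(c_0\) small. By Lemma~\ref{lem:plane}, there is a subset of \(\Gamma\) of area \(\gtrsim1\) at whose points \(x\) the ball \(B(x,t)\) meets no face and lies in \(\{\zeta=1\}\). In such a ball, \(\Delta E\) is the surface measure on \(\Gamma\) with density \(-|\nabla U|\). Testing with a bump function gives \(\int_{B(x,t)}|E|\gtrsim t^4\). Integrating over these \(x\) and using \eqref{eq:layer}, we obtain
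\begin{equation}
t^4\lesssim t^2\int_{\{|U|\le Ct\}}\zeta|E|\lesssim t^3(M+\varepsilon^{1/2})
\end{equation}
which is the assertion.
\end{proof}

\begin{lem}\label{lem:moment-upper}
For \(0<\sigma\le1\),
\begin{equation}
M\lesssim\varepsilon^{1/2}\big(\min\{L,N\sigma^{1/2}\}+N\sigma\big)^{1/2}+\varepsilon\sigma^{-2}
\end{equation}
\end{lem}

\begin{proof}
Assign each \(x\in\partial P\cap O\cap\Omega\) to one face \(T\) that contains it. The set \(C_T:=T\cap\overline O\cap\{z\ge0\}\) is convex. Fix a longest segment in \(C_T\), called its axis, and let \(\ell_T\) be its length. The chord of \(C_T\) through \(x\) perpendicular to the axis meets the axis at a point \(\bar x\). Let \(b(x)\) be the length of this chord, let \(H(x)\) be the maximum of \(z\) on it, and put
\begin{equation}
r(x):=b(x)+z(\bar x)\simeq b(x)+z(x)\simeq b(x)+H(x)
\end{equation}
The function \(r\) is concave along the axis. Let \(Q(x)\) be the dyadic cube that contains \(x\) and has side length in \((r(x)/2,r(x)]\).

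\emph{The contribution of one cube.} For a cube \(Q\) arising in this way, with side length \(r_Q\), let \(e_Q\) be the mean of \(|E|\) on the dilate \(C_0Q\), where \(C_0\) is a large constant. Set
\begin{equation}
\gamma_Q:=\int_{\{Q(x)=Q\}}z^3\,d\nu,\qquad\delta_Q:=\gamma_Q+r_Q^3e_Q^2
\end{equation}
Each \(Q\) lies within distance \(O(r_Q)\) of \(\Gamma\). Thus \(C_0Q\) contains a ball whose radius and distance from \(\Gamma\) are both comparable to \(r_Q\). These balls have bounded overlap, and the Hardy--Littlewood maximal function of \(E\) is \(\gtrsim e_Q\) on them. The maximal theorem and Proposition~\ref{prop:L2} give
\begin{equation}
\sum_Q\delta_Q\lesssim\varepsilon \label{eq:sum}
\end{equation}
Testing \(\Delta q=\nu\) with a bump function also gives
\begin{equation}
\nu(Q)\lesssim r_Q^{-2}\int_{2Q}q\lesssim r_Q(r_Q+e_Q)
\end{equation}
Call \(x\) \emph{thin} if \(b(x)\le z(x)\), and \emph{wide} otherwise. A thin point has \(z(x)\simeq r_Q\). A wide point has \(b(x)\simeq r_Q\), and Lemma~\ref{lem:disc} gives \(z(x)\le H(x)\lesssim\min\{r_Q,e_Q\}\). For the points with \(Q(x)=Q\), it follows that
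\begin{equation}
\int_{\mathrm{thin}}z\,d\nu\lesssim\min\{\gamma_Qr_Q^{-2},\,r_Q^2(r_Q+e_Q)\},\qquad\int_{\mathrm{wide}}z\,d\nu\lesssim r_Q^2e_Q \label{eq:cube}
\end{equation}
Both quantities are \(\lesssim(r_Q\delta_Q)^{1/2}\).

\emph{Points with \(H(x)\ge\sigma\).} Here \(r_Q\gtrsim\sigma\), and \(e_Q\gtrsim\sigma\) if \(x\) is wide. By \eqref{eq:cube}, these points contribute \(\lesssim\delta_Q\sigma^{-2}\) in each cube, and \(\lesssim\varepsilon\sigma^{-2}\) in total.

\emph{Points with \(H(x)<\sigma\).} By uniform concavity, a segment on which \(0\le z\le\sigma\) has length \(\lesssim\sigma^{1/2}\). Put \(\ell_T':=\min\{\ell_T,\sigma^{1/2}\}\). The points \(\bar x\) therefore lie in at most two intervals of length \(\lesssim\ell_T'\), and \(r(x)\lesssim\ell_T'+\sigma\). For dyadic \(t\), the part of these intervals where \(t\le r<2t\) consists of at most four intervals, by concavity of \(r\). If their total length is \(\ell(t)\), the corresponding points \(x\) meet \(O(1+\ell(t)/t)\) cubes of side length \(t\). Summing over \(t\lesssim\ell_T'+\sigma\), the cubes used by \(T\) have \(\sum r_Q\lesssim\ell_T'+\sigma\). Over all faces,
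\begin{equation}
\sum r_Q\lesssim\min\{L,N\sigma^{1/2}\}+N\sigma
\end{equation}
Cauchy--Schwarz and \eqref{eq:sum} complete the proof.
\end{proof}

\subsection{The Order Barrier}

\begin{thm}[Lower bounds]\label{thm:lower}
For every \(\Omega\), \(B\), \(\omega\), and \(m\) as above, there is \(c>0\) such that every polyhedron with \(N\) faces satisfies
\begin{equation}
\cE(P)\ge cN^{-2},\qquad\cE_0(P)\ge c\max\Big\{N^{-13/5},\ \frac{1}{N^2(L+N^{1/2})}\Big\}
\end{equation}
In particular, if \(N\lesssim h^{-2}\) and all faces have diameter at most \(h\), then \(\cE(P)\gtrsim h^4\) and \(\cE_0(P)\gtrsim h^5\).
\end{thm}

\begin{proof}
The data \(g=U^2\) give \(\int U^2\,d\nu\lesssim\cE(P)\), so \(M\lesssim\cE(P)^{1/2}\). Since \(\varepsilon\le\cE(P)\), Lemma~\ref{lem:moment-lower} proves the first bound. Combining Lemmas~\ref{lem:moment-lower} and~\ref{lem:moment-upper}, with \(\sigma=N^{-4/5}\) and \(\sigma=N^{-1/2}\) respectively, gives
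\begin{align}
N^{-1}&\lesssim(\varepsilon N^{3/5})^{1/2}+\varepsilon N^{8/5}\\
N^{-1}&\lesssim\big(\varepsilon(L+N^{1/2})\big)^{1/2}+\varepsilon N
\end{align}
These are the two bounds for \(\varepsilon=\cE_0(P)\). For the last statement, use \(L\le Nh\).
\end{proof}

\begin{cor}[Optimal rates]\label{cor:optimal}
Let \(m\ge13\). For large \(N\), the infimum of \(\cE(P)\) over all polyhedra with at most \(N\) faces is comparable to \(N^{-2}\). For a sufficiently large fixed \(C_1\), the infimum of \(\cE_0(P)\) over those with \(L\le C_1N^{1/2}\) is comparable to \(N^{-5/2}\).
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:lower} with Theorem~\ref{thm:upper} for \(k=\infty\) and \(h\simeq N^{-1/2}\).
\end{proof}

\begin{rem}[Individual data]
Theorem~\ref{thm:lower} holds for every \(m\). The uniform boundedness principle therefore gives, for any sequence of meshes with \(O(h^{-2})\) faces of diameter at most \(h\to0\) and any \(\eta>0\), one smooth compatible \(g\) whose error is not \(O(h^{5+\eta})\).
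\end{rem}

\section{Conclusions}
\label{sec:conclusion}

The second-order geometric error of flat panels comes from placing the vertices on the boundary. After a displacement of size \(O(h^2)\), the unmodified direct method has interior order four for arbitrary extensions of the data and order five for compatible ones, such as \eqref{eq:extension}. No mesh of comparable size has a geometric error of higher order, and no polyhedron of any kind improves on \(N^{-13/5}\).

The upper bounds assume smooth data and exact integration, and we have not tested them numerically. The lower bounds concern the exact solution on the polyhedron, so they do not restrict methods that modify the boundary condition. Whether polyhedra with long, thin faces attain an exponent above \(5/2\) for compatible data remains open.

\appendix

\section{Supporting Estimates}
\label{sec:appendix}

\subsection{Trace and Lifting Bounds}
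\label{app:surface}

Moving a panel \(T\) a distance \(h\) along the normals of \(\Gamma\), in either direction, sweeps out a prism that is uniformly bi-Lipschitz to \(T\times(0,h)\). These prisms have disjoint interiors. If \(\Pi v=0\), then \(v\) has mean zero on each panel, and the scaled trace and Poincar\'e inequalities on the prisms give \eqref{eq:trace}.

To define \(\cL\mu\), let \(b_T\) be the cubic bubble on \(T\), and let \(\pi_T\in\mathbb P_{k-1}(T)\) solve \(\Pi(b_T\pi_T)=\mu\) on \(T\). Extend \(b_T\pi_T\) into both prisms with a linear cut-off. The result vanishes on the remaining faces of the prisms, and scaling gives \eqref{eq:lifting}.

\subsection{A Negative-Norm Estimate}

We use the notation of Section~\ref{sec:lower}.

\begin{lem}\label{lem:negative}
Let \(\bt\) be a fixed smooth field with compact support in \(B\) and \(\bt\cdot\nabla U=0\). For small \(\eta>0\),
\begin{equation}
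\|\bt\cdot\nabla q\|_{H^{-1}(\R^3)}^2\lesssim\eta^{-4}\|q\,\bt\cdot\nabla q\|^2+\eta A
\end{equation}
\end{lem}

\begin{proof}
We may take \(\eta\) dyadic. Let \(P_s\), \(s=1,\frac12,\frac14,\dots\), be the inhomogeneous Littlewood--Paley operators at length scale \(s\), so that \(\|f\|_{H^{-1}}^2\simeq\sum_ss^2\|P_sf\|^2\). Put
\begin{equation}
E^s:=\min\{q,\eta^2s\}-\min\{U_+,\eta^2s\}
\end{equation}
Then \(|E^s|\le|E|\) and
\begin{equation}
\bt\cdot\nabla q=1_{\{q>\eta^2s\}}\bt\cdot\nabla q+\dvg(E^s\bt)-E^s\dvg\bt
\end{equation}
Since \(\sum_{s<q/\eta^2}s^2\lesssim\eta^{-4}q^2\), the first term contributes \(\lesssim\eta^{-4}\|q\,\bt\cdot\nabla q\|^2\). The others contribute \(\lesssim\sum_s\|k_s*|E^s|\|^2\), where \(k_s(x):=s^{-3}(1+|x|/s)^{-5}\). We split \(E^s\) according to the value of \(U\).

Where \(U>\eta s\), the function \(E^s\) is bounded by \(\eta^2s\) and vanishes unless \(q<U/2\). Where \(U<-\eta s\), we have \(|E^s|^2\le\eta^2sq\). Pointwise, therefore,
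\begin{equation}
\sum_{s<|U|/\eta}|E^s|^2\lesssim\eta^2E^2+\eta U_-q
\end{equation}
and these parts contribute \(\lesssim\eta A\).

For the remaining part, use the shells \(S_t:=\{t/2<|U|\le t\}\) with dyadic \(t\le\eta s\). Their intersections with balls of radius \(r\) have volume \(\lesssim tr^2\), so \(k_s*1_{S_t}\lesssim t/s\). Schur's test gives \(\|k_s*(|E|1_{S_t})\|\lesssim(t/s)^{1/2}\|E\|_{S_t}\). Young's inequality for sequences then gives
\begin{equation}
\sum_s\Big(\sum_{t\le\eta s}(t/s)^{1/2}\|E\|_{S_t}\Big)^2\lesssim\eta\|E\|^2
\end{equation}
which completes the proof.
\end{proof}

\subsection{Planes Near a Convex Point}

\begin{lem}\label{lem:plane}
For any plane \(\Sigma\) and small \(t>0\), the points of \(\Gamma\cap O\) within distance \(t\) of \(\Sigma\) form a set of area \(\lesssim t\).
\end{lem}

\begin{proof}
On a plane section of the closed ball where \(z\) is uniformly concave, use polar coordinates about the maximum point of \(z\). Then \(\partial_rz\le-cr\), so \(\{|z|\le t\}\) meets the section in area \(\lesssim t\). The set where \(|z|\le t\) and \(\operatorname{dist}(\cdot,\Sigma)\le2t\) thus has volume \(\lesssim t^2\). It contains the inward normal segments of length \(t\) from the points in question, which proves the claim.
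\end{proof}

\begin{lem}\label{lem:disc}
In the setting of Lemma~\ref{lem:moment-upper}, if \(b:=b(x)>0\), then
\begin{equation}
H(x)\lesssim b^{-3}\int_{B(x,4b)}|E|
\end{equation}
\end{lem}

\begin{proof}
Let \(I\) be the chord through \(x\), and let \(x^*\in I\) satisfy \(z(x^*)=H:=H(x)\). One endpoint \(y\) of the axis has axial distance at least \(\ell_T/2\) from \(I\). The triangle with base \(I\) and apex \(x^*+(b/\ell_T)(y-x^*)\) lies in \(C_T\). It has area at least \(b^2/4\) and diameter at most \(2b\), so it contains a disc of radius \(\simeq b\).

Contract this disc by the factor \(1/2\) towards \(x^*\), and call its new centre \(y_0\). Concavity gives \(z\ge H/2\) on the contracted disc. Uniform concavity gives \(z\ge H/2+cb^2\) on the concentric disc of half the radius. Orient the unit normal \(\bn_T\) of \(T\) so that \(\bn_T\cdot\nabla z(y_0)\ge0\). For a small constant \(c'\), it follows that \(z>0\) on the half-ball \(G\) of radius \(c'b\) about \(y_0\) on the side of \(\bn_T\).

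Thus \(G\subset\Omega\), and \(E\) is subharmonic in \(G\). On the flat face of \(G\) we have \(q=0\), so \(-E=U\gtrsim H\). Let \(\zeta\ge0\) be a standard bump function scaled to \(B(y_0,c'b)\). Testing \(\Delta E\ge0\) with \(\zeta(y)\big((y-y_0)\cdot\bn_T\big)_+\) gives
\begin{equation}
Hb^2\lesssim-\int_T\zeta E\,dS\lesssim b^{-1}\int_G|E|
\end{equation}
as required.
\end{proof}

\end{document}
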